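\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hess}{\mathrm{Hess}}
\newcommand{\area}{\mathrm{Area}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rmk}{Remark}

\title{Products of hyperbolic planes and minimal volume entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal entropy conjecture asserts that a locally symmetric metric of non-compact type minimizes normalized volume entropy. For products of hyperbolic planes it was stated as a theorem in \cite{Me}. We show by an explicit example that the calibrating inequality behind that proof is false as soon as there are two factors. We then prove the conjectured inequality up to the factor $4/5$ for $\HH^2\times\HH^2$ and for its products with rank one spaces of higher dimension. The same bound holds for surface bundles over surfaces. For any number of surface factors we prove a sharp inequality in terms of the entropies of the factors. We do not prove the conjecture itself.
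\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

The \emph{volume entropy} of a closed Riemannian $n$-manifold $(N,g)$ is the growth rate
$$h(g)=\lim_{r\to\infty}\frac1r\log\vol(B(y,r))$$
of balls in its universal cover $\widetilde N$. The product $\ent(g)=h(g)^n\vol(N,g)$ does not change when $g$ is rescaled.

Let $X=X_1\times\dots\times X_m$ be a product of rank one symmetric spaces of non-compact type, each with maximal sectional curvature $-1$. Write $n_j$ and $h_j$ for the dimension and the entropy of $X_j$. Let $M=\Gamma\backslash X$ be a closed oriented manifold of dimension $n=\sum n_j$, with induced metric $g_1$. Multiplying the metric of $X_j$ by $h_j^2/n_j$ gives a metric $g_0$ on $M$ with $h(g_0)=\sqrt n$ and
\begin{align}\label{best}
\ent(g_0)=n^{n/2}\prod_{j=1}^m\left(\frac{h_j}{\sqrt{n_j}}\right)^{n_j}\vol(M,g_1).
\end{align}
This is the smallest value of $\ent$ on locally symmetric metrics \cite[Section 2]{CF}. The following theorem is due to Besson-Courtois-Gallot for $m=1$ and to Connell-Farb in general. The Cayley hyperbolic case relies on an inequality proved by Ruan \cite{Ru}.

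\begin{thm}[\cite{BCG95}, \cite{CF}]\label{known}
Suppose that no $X_j$ is a hyperbolic plane. If $(N,g)$ is a closed oriented Riemannian $n$-manifold and $f:N\to M$ is continuous, then
\begin{align}\label{conj}
\ent(g)\geq|\deg f|\,\ent(g_0).
\end{align}
\end{thm}

The minimal entropy conjecture predicts \eqref{conj} without the hypothesis on planes. For $X=\HH^2$ this goes back to Katok \cite{Ka}, and \cite[Section 6]{BCG95} gives a proof by calibration. Merlin \cite{Me} extended that calibration to $X=(\HH^2)^k$ and deduced \eqref{conj}. His argument needs a certain $2k$-form on the unit sphere of $L^2((S^1)^k)$ to attain its comass along the Poisson embedding of $X$. We show in Proposition \ref{gap} that \textbf{this is false for every $k\geq2$}. As far as we know, \eqref{conj} is therefore open even for $\HH^2\times\HH^2$.

Our main result recovers it up to an explicit constant. Put
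$$\kappa_2=\frac54,\qquad \kappa_k=\left(1+\frac12+\dots+\frac1k\right)\kappa_{k-1}\quad(k\geq3).$$

\begin{thm}\label{main}
Suppose that exactly $k\geq2$ of the factors $X_j$ are hyperbolic planes. If $(N,g)$ is a closed oriented Riemannian $n$-manifold and $f:N\to M$ is continuous, then
$$\ent(g)\geq\kappa_k^{-1}|\deg f|\,\ent(g_0).$$
In particular $\ent(g)\geq\frac45|\deg f|\,\ent(g_0)$ when $k=2$.
\end{thm}

\begin{rmk}
\begin{enumerate}
\item[(1).] Theorem \ref{main} falls short of the conjecture, which asks for the constant $1$. Our example does not contradict the conjecture. It only invalidates the calibration.
\item[(2).] For $X=\HH^2\times\HH^2$ we have $\ent(g_0)=16\pi^2\chi(M)\approx157.9\,\chi(M)$, and we obtain $\ent(g)\geq126.3\,\chi(M)$ for every metric $g$ on $M$. At equal volume this gives $h(g)>0.945\,h(g_0)$. For comparison, the general inequality $\ent(g)\geq\frac{n^{n/2}}{n!}\|M\|$ of \cite{BCG91} and Bucher's formula $\|M\|=6\chi(M)$ \cite{Bu} give $\ent(g)\geq4\chi(M)$.
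\end{enumerate}
\end{rmk}

The proof uses a plane factor only through the action on its boundary circle. Hence it also applies to manifolds which are not locally symmetric.

\begin{thm}\label{bundle}
Let $E$ be a smooth oriented bundle whose fibre and base are closed oriented surfaces of genus at least $2$. Every Riemannian metric $g$ on $E$ satisfies
$$\ent(g)\geq\frac45\cdot16\pi^2\chi(E).$$
\end{thm}

The loss disappears, for any number of planes, if each factor is measured by its own entropy.

\begin{thm}\label{factors}
Let $\Sigma_1,\dots,\Sigma_k$ be closed oriented hyperbolic surfaces and $(N,g)$ a closed oriented Riemannian $2k$-manifold. Let $f=(f_1,\dots,f_k):N\to\prod\Sigma_i$ be continuous. Denote by $h_i(g)$ the exponential volume growth rate of the cover of $N$ corresponding to $\ker(f_i)_*\subset\pi_1N$. Then
$$h_1(g)^2\cdots h_k(g)^2\,\vol(N,g)\geq|\deg f|\prod_{i=1}^k\area(\Sigma_i).$$
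Equality holds when $f$ is the identity and $g$ is a product of metrics of constant curvature.
\end{thm}

In particular \eqref{conj} holds on $\prod\Sigma_i$ for every metric with $h(g)^2\geq\sum_ih_i(g)^2$.

In Section \ref{s2} we recall the $2$-form of \cite[Section 6]{BCG95} on the space of measures on the circle. Its singular values are $1,\frac12,\frac13,\dots$, each counted twice. For one plane only the first of them matters. For a product the others matter too, because functions of two different boundary circles need not be orthogonal. This causes the gap, and the decay of the sequence is what limits the damage.

Section \ref{s3} is an outline of the method of \cite{BCG95} and \cite{CF}, in the form that we need. Subsection \ref{s4} gives the counterexample. Subsection \ref{s5} contains the linear algebra which replaces the false inequality, and Subsection \ref{s6} proves the three theorems.

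\section{The area form of a family of measures on the circle}\label{s2}

Let $o(x,y,z)\in\{0,\pm1\}$ be the orientation cocycle of the circle. For non-atomic finite signed measures $\sigma,\sigma'$ of total mass zero, set
\begin{align}\label{omega}
\omega(\sigma,\sigma')=\pi\iint o(z,x,y)\,d\sigma(x)\,d\sigma'(y).
\end{align}
By the cocycle identity, changing $z$ changes the integrand by a function of $x$ plus a function of $y$. So \eqref{omega} does not depend on $z$. The form $\omega$ is antisymmetric, bounded for the total variation norm, and invariant under $\mathrm{Homeo}^+(S^1)$.

Let $\cP$ be the convex set of non-atomic probability measures of full support on $S^1$. We regard $\omega$ as a $2$-form on $\cP$. It has constant coefficients, so it is closed. The next lemma is essentially in \cite[Section 6]{BCG95}.

\begin{lem}\label{spectrum}
Let $\mu\in\cP$, and let $t:S^1\to\RR/2\pi\ZZ$ be an orientation preserving homeomorphism with $t_*\mu=dt/2\pi$. If $a,a'\in L^2(\mu)$ have mean zero, then
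$$\omega(a\mu,a'\mu)=\langle\partial_t^{-1}a,a'\rangle_{L^2(\mu)}.$$
Hence the planes spanned by $\sqrt2\cos jt$ and $\sqrt2\sin jt$, $j\geq1$, are mutually $\omega$-orthogonal, and $\omega$ takes the value $1/j$ on this pair.
\end{lem}
\begin{proof}
Work in the coordinate $t$ and take $z=0$. Then $o(z,x,y)=\mathrm{sgn}(y-x)$ for $x,y\in(0,2\pi)$. Since $a$ has mean zero,
$$\pi\int_0^{2\pi}\mathrm{sgn}(y-x)\,a(x)\frac{dx}{2\pi}=\int_0^ya(x)\,dx.\qedhere$$
\end{proof}

A $2$-form $A$ on a finite dimensional Euclidean space can be written in a suitable orthonormal basis as
$$A=\sum_j\alpha_j\,e^{2j-1}\wedge e^{2j},\qquad\alpha_1\geq\alpha_2\geq\dots\geq0.$$
We call this its \emph{normal form} and write $\|A\|_1=\sum_j\alpha_j$.

\begin{dfn}
The form $A$ is \emph{admissible} if $\alpha_j\leq1/j$ for all $j$.
\end{dfn}

Singular values do not increase when an operator $S$ is replaced by $L^*SL$ with $\|L\|\leq1$. So the restriction of an admissible form to a subspace is admissible. By Lemma \ref{spectrum}, so is the pull-back of $(a,a')\mapsto\omega(a\mu,a'\mu)$ under a linear map of norm at most $1$.

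Let $N$ be a closed manifold, $\Lambda=\pi_1N$, and $\rho:\Lambda\to\mathrm{Homeo}^+(S^1)$ a homomorphism. A \emph{family} for $\rho$ is a $\rho$-equivariant map $\mu:\widetilde N\to\cP$ which is smooth for the total variation norm. The form $\mu^*\omega$ descends to a closed $2$-form on $N$.

\begin{lem}\label{class}
The cohomology class of $\mu^*\omega$ depends only on $\rho$. If $\rho$ takes values in $\mathrm{PSL}_2(\RR)$ and $F:\widetilde N\to\HH^2$ is smooth and equivariant, then it is the class of $\frac12F^*d\mathrm{vol}_{\HH^2}$.
\end{lem}
\begin{proof}
Two families are joined by a linear homotopy, which is equivariant. This proves the first claim. For the second, let $\mu_y$ be the visual measure of $F(y)$. The logarithmic derivatives of the visual measure along an oriented orthonormal frame of $\HH^2$ are $\cos t$ and $\sin t$, where $t$ is the visual angle. By Lemma \ref{spectrum}, $\omega$ takes the value $\frac12$ on them.
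\end{proof}

\section{From volume entropy to families of measures}\label{s3}

The constructions in this section are those of \cite{BCG95}, which go back to Gromov's smoothing \cite{Gr}. We truncate the weights so that all sums are locally finite.

\begin{lem}\label{partition}
Let $\bar N$ be a normal cover of a closed Riemannian manifold $(N,g)$, with deck group $\bar\Lambda$ and exponential volume growth rate $\bar h$. For every $s>\bar h$ there is $q\in C_c^\infty(\bar N)$ such that the functions $q_\gamma(y)=q(\gamma^{-1}y)$ satisfy
$$\sum_{\gamma\in\bar\Lambda}q_\gamma^2=1,\qquad4\sum_{\gamma\in\bar\Lambda}|dq_\gamma|^2<s^2.$$
\end{lem}
\begin{proof}
Choose $s'>\bar h$ and $\epsilon>0$ with $(1+\epsilon)s'<s$, and a point $y_0\in\bar N$. By \cite{GW} there is a smooth function $u$ with $|u-d(y_0,\cdot)|\leq1$ and $|du|\leq1+\epsilon$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $|\chi'|\leq2$. Put
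$$\psi=e^{-s'u/2}\chi(u-R),\qquad\Psi(y)=(\psi(\gamma^{-1}y))_\gamma\in\ell^2(\bar\Lambda).$$
By Minkowski's inequality, the Hilbert-Schmidt norm of $d\Psi$ satisfies
$$|d\Psi|\leq(1+\epsilon)\left(\frac{s'}2|\Psi|+2\tau_R\right),\qquad\tau_R(y)^2=\sum_{\gamma:\,u(\gamma^{-1}y)\geq R}e^{-s'u(\gamma^{-1}y)}.$$
The functions $|\Psi|$ and $\tau_R$ descend to the compact manifold $N$. As $R\to\infty$ the first stays bounded away from zero. The second tends to zero uniformly, because $s'>\bar h$. Since $|d(\Psi/|\Psi|)|\leq|d\Psi|/|\Psi|$, we can take $q=\psi/|\Psi|$ for large $R$.
\end{proof}

The tensor $4\sum_\gamma dq_\gamma\otimes dq_\gamma$ descends to $N$. Adding a small multiple of $g$, we obtain a Riemannian metric $G$ on $N$ with
\begin{align}\label{G}
G\geq4\sum_\gamma dq_\gamma\otimes dq_\gamma,\qquad\tr_gG\leq s^2,\qquad\vol(N,G)\leq\left(\frac{s^2}n\right)^{n/2}\vol(N,g).
\end{align}
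The last inequality follows from the second by the arithmetic mean-geometric mean inequality.

Now let $\bar\Lambda$ act on a compact space with a probability measure $\nu$, and put
\begin{align}\label{family}
\mu_y=\sum_\gamma q_\gamma(y)^2\,\gamma_*\nu.
\end{align}
This is equivariant in $y$. Its derivative along $w\in T_y\bar N$ has the form $\sigma(w)\mu_y$, with $\sigma(w)$ of mean zero. Let $r_\gamma$ be the density of $\gamma_*\nu$ with respect to a common dominating measure. The Cauchy-Schwarz inequality gives
$$\frac{\left(\sum2q_\gamma\,dq_\gamma(w)\,r_\gamma\right)^2}{\sum q_\gamma^2r_\gamma}\leq4\sum dq_\gamma(w)^2\,r_\gamma.$$
Integrating, we get
\begin{align}\label{score}
\|\sigma(w)\|_{L^2(\mu_y)}^2\leq G(w,w).
\end{align}
We use \eqref{family} in two ways.

\textbf{Circles.} Suppose that $\bar\Lambda$ acts on $S^1$ by orientation preserving homeomorphisms, and take $\nu\in\cP$. By \eqref{score} and Lemma \ref{spectrum}, the form $\mu^*\omega$ is admissible for $G$ at every point.

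\textbf{Rank one spaces of dimension at least $3$.} Suppose that $\bar\Lambda$ acts on $X_j$ by orientation preserving isometries, where $n_j\geq3$. Let $\nu$ be a visual measure on $\partial_\infty X_j$, and let $B_\theta$ denote the Busemann functions. The \emph{barycenter} $F_j(y)$ is the unique critical point of the strictly convex proper function $\int B_\theta\,d\mu_y(\theta)$. The map $F_j$ is smooth and equivariant. At $F_j(y)$ set
$$H=\int dB_\theta\otimes dB_\theta\,d\mu_y,\qquad W=\int\hess B_\theta\,d\mu_y.$$
We need the following inequality. For real, complex and quaternionic hyperbolic spaces it is proved in \cite[Appendice B]{BCG95}. For the Cayley hyperbolic plane it is \cite[Proposition 4.1]{Ru}.

\begin{prop}[\cite{BCG95}, \cite{Ru}]\label{det}
If $n_j\geq3$, then for every probability measure in the Lebesgue class of $\partial_\infty X_j$ and at every point of $X_j$,
$$\frac{(\det H)^{1/2}}{\det W}\leq c_j:=\left(\frac{\sqrt{n_j}}{h_j}\right)^{n_j}.$$
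\end{prop}

Differentiating the equation of the barycenter gives $dF_j=-W^{-1}L\sigma$, where $La=\int a\,\nabla B_\theta\,d\mu_y$ and $LL^*=H$. By \eqref{score} and Proposition \ref{det}, the form $F_j^*d\mathrm{vol}_{X_j}$ is decomposable, and its norm for $G$ is at most $c_j$.

\section{The gap in the calibration of \cite{Me} and what can be recovered}

\subsection{A counterexample to the calibrating inequality}\label{s4}

We follow Section 3 of the arXiv version of \cite{Me}. Give $T^k=(S^1)^k$ its Haar probability measure. Let $C$ be the alternation of the function
$$(\theta_0,\dots,\theta_{2k})\mapsto\prod_{i=1}^ko(\theta^i_{2i-2},\theta^i_{2i-1},\theta^i_{2i})$$
on $(T^k)^{2k+1}$, where superscripts denote coordinates. On the unit sphere of $L^2(T^k)$, Merlin defines
$$\Omega_\varphi(f_1,\dots,f_{2k})=\int C(\theta_0,\dots,\theta_{2k})\,\varphi^2(\theta_0)\prod_{j=1}^{2k}(\varphi f_j)(\theta_j)\,d\theta_0\cdots d\theta_{2k}.$$
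Its value on an oriented orthonormal frame tangent to the Poisson embedding is $2^k/(\pi^k(2k)!)$. The calibrating inequality states that no orthonormal frame, at any $\varphi$, gives a larger value.

The proof in \cite[Subsection 3.4]{Me} begins by reducing to $\varphi=1$, replacing each $f_j$ by $\varphi f_j$. This substitution preserves the value of $\Omega$, but it does not preserve orthonormality. For $k=1$ one can use a diffeomorphism of the circle instead, as in Lemma \ref{spectrum}. For $k\geq2$ the group $\mathrm{Diff}^+(S^1)^k$ can only move product densities to $1$, and the conclusion fails.

\begin{prop}\label{gap}
For every $k\geq2$ there are a smooth positive unit vector $\varphi\in L^2(T^k)$ and an orthonormal frame $f_1,\dots,f_{2k}$ orthogonal to $\varphi$ such that
$$\Omega_\varphi(f_1,\dots,f_{2k})=\left(1+\frac1{2500}\right)\frac{2^k}{\pi^k(2k)!}.$$
\end{prop}
\begin{proof}
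Put $\mu=\varphi^2d\theta$ and $f_j=\varphi u_j$. The conditions on the $f_j$ say that the $u_j$ are orthonormal and of mean zero in $L^2(\mu)$. Let $\omega_i(u,u')$ be the value of $\omega$ on the $i$-th marginals of $u\mu$ and $u'\mu$. We first check that
\begin{align}\label{wedge}
\Omega_\varphi(f_1,\dots,f_{2k})=\frac{2^k}{\pi^k(2k)!}\,(\omega_1\wedge\dots\wedge\omega_k)(u_1,\dots,u_{2k}).
\end{align}
In each term of the alternation, one of the $2k+1$ slots carries $\mu$. The other slots carry the measures $u_{\tau(1)}\mu,\dots,u_{\tau(2k)}\mu$ in order, for some permutation $\tau$. Integrate the factors $o$ one at a time, from the two ends towards the slot of $\mu$. Since \eqref{omega} does not depend on $z$, each integration produces a constant. If the slot of $\mu$ is odd, then $\mu$ sits in the middle of a factor $o$, and the resulting sign cancels the sign of the slot. So the signed term always equals
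$$\pi^{-k}\,\mathrm{sgn}(\tau)\prod_i\omega_i(u_{\tau(2i-1)},u_{\tau(2i)}).$$
The sum over $\tau$ is $2^k\pi^{-k}(\omega_1\wedge\dots\wedge\omega_k)(u_1,\dots,u_{2k})$. Summing over the slots and dividing by $(2k+1)!$ gives \eqref{wedge}.

Now let $\epsilon=1/5$, write $x,y$ for the first two angles, and take
$$\varphi^2=1+2\epsilon\cos(y-2x)+2\epsilon\cos(x-2y),\qquad u_{2i-1}=\sqrt2\cos\theta^i,\qquad u_{2i}=\sqrt2\sin\theta^i.$$
The density is positive and has uniform marginals. Its only non-zero Fourier modes in $(x,y)$ are $0$, $\pm(2,-1)$ and $\pm(1,-2)$. Hence the $u_j$ are orthonormal and of mean zero in $L^2(\mu)$. The conditional expectations are
$$\mathbb E_\mu[e^{iy}\mid x]=\epsilon e^{2ix},\qquad\mathbb E_\mu[e^{ix}\mid y]=\epsilon e^{2iy}.$$
Let $e^1,\dots,e^{2k}$ be the basis dual to the $u_j$. By Lemma \ref{spectrum},
$$\omega_1=e^1\wedge e^2+\frac{\epsilon^2}2\,e^3\wedge e^4,\qquad\omega_2=\frac{\epsilon^2}2\,e^1\wedge e^2+e^3\wedge e^4,$$
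and $\omega_i=e^{2i-1}\wedge e^{2i}$ for $i\geq3$. The wedge product is therefore $1+\epsilon^4/4=1+1/2500$.
\end{proof}

\begin{rmk}
Any $\epsilon\in(0,1/4)$ works, so the inequality fails arbitrarily close to $\varphi=1$. Moreover $\sum_ju_j^2$ is constant in the example. Thus one cannot save the inequality by using the pointwise bound on logarithmic derivatives which the weights $e^{-sd}$ provide.
\end{rmk}

\subsection{A linear algebra lemma}\label{s5}

For a form of top degree on a Euclidean space, $|\cdot|$ denotes its absolute value on an orthonormal basis.

\begin{lem}\label{linalg}
Let $k\geq2$, and let $A_1,\dots,A_k$ be $2$-forms on a Euclidean space $V$.
\begin{enumerate}
\item[(1).] If $\dim V=2k$, then $|A_1\wedge\dots\wedge A_k|\leq\prod_i\|A_i\|_1$.
\item[(2).] If $\dim V=2k$ and all $A_i$ are admissible, then $|A_1\wedge\dots\wedge A_k|\leq\kappa_k$.
\item[(3).] If all $A_i$ are admissible and $\beta$ is a decomposable form of degree $\dim V-2k$, then $|A_1\wedge\dots\wedge A_k\wedge\beta|\leq\kappa_k|\beta|$.
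\end{enumerate}
\end{lem}
\begin{proof}
(1). Expand each $A_i$ in its normal form. By Hadamard's inequality, a wedge product of unit covectors has norm at most $1$.

(2). Let $k=2$. Choose an orthonormal basis with $A_1=\alpha_1e^1\wedge e^2+\alpha_2e^3\wedge e^4$ in normal form. Put $a=|A_2(e_1,e_2)|$ and $b=|A_2(e_3,e_4)|$. Admissibility gives $b\leq1$. Each form $\pm e^1\wedge e^2\pm e^3\wedge e^4$ is at most $1$ on orthonormal pairs. Pairing it with the normal form of $A_2$ gives $a+b\leq\|A_2\|_1\leq3/2$. Hence
$$|A_1\wedge A_2|\leq\alpha_1b+\alpha_2a\leq b+\frac a2=\frac b2+\frac{a+b}2\leq\frac12+\frac34=\frac54.$$
For $k\geq3$, write $A_k=\sum_{j\leq k}\alpha_je^{2j-1}\wedge e^{2j}$ in normal form. The $j$-th term contributes $\alpha_j$ times the value of $A_1\wedge\dots\wedge A_{k-1}$ on the orthogonal complement of $e_{2j-1},e_{2j}$. The restricted forms are admissible. By induction the total is at most $\kappa_{k-1}\sum_{j\leq k}1/j=\kappa_k$.

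(3). We may assume $\beta\neq0$. The left hand side is $|\beta|$ times the absolute value of $A_1\wedge\dots\wedge A_k$ on the $2k$-dimensional kernel of $\beta$. Now apply (2).
\end{proof}

\begin{rmk}
The constant $5/4$ in (2) is attained by $e^1\wedge e^2+\frac12e^3\wedge e^4$ and $\frac12e^1\wedge e^2+e^3\wedge e^4$. For $k=2$, Proposition \ref{gap} and Lemma \ref{linalg} show that the comass of $\Omega$ exceeds the value claimed in \cite{Me} by a factor in $(1,5/4]$. A proof of \eqref{conj} by calibration would need a different closed form.
\end{rmk}

\subsection{Proofs of the theorems}\label{s6}

We may assume that $N$ is connected and that $f$ is smooth.

\begin{proof}[Proof of Theorem \ref{main}]
A subgroup of finite index $d$ in $\Gamma$ lies in $\prod_j\mathrm{Isom}_0(X_j)$. Replace $M$ by the corresponding cover. Replace $N$ by a component of the pulled back cover, say of degree $d'$. This multiplies $\ent(g_0)$ by $d$, $\ent(g)$ by $d'$ and $\deg f$ by $d'/d$. So we may assume $\Gamma\subset\prod_j\mathrm{Isom}_0(X_j)$. Then $\Lambda=\pi_1N$ acts on each $X_j$ through $f_*$. Number the factors so that $X_1,\dots,X_k$ are the planes.

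Fix $s>h(g)$ and apply Lemma \ref{partition} to the universal cover of $N$. We use the resulting functions $q_\gamma$, and the metric $G$ of \eqref{G}, for all the factors. For $i\leq k$ let $\mu^i$ be the family \eqref{family} on $\partial_\infty X_i$. For $j>k$ let $F_j$ be the barycenter map. Consider the $n$-form
$$\Theta=(\mu^1)^*\omega\wedge\dots\wedge(\mu^k)^*\omega\wedge\bigwedge_{j>k}F_j^*d\mathrm{vol}_{X_j}$$
on $N$. Let $\widetilde f_j:\widetilde N\to X_j$ be the components of a lift of $f$. The maps $F_j$ and $\widetilde f_j$ are equivariantly homotopic along geodesics. Together with Lemma \ref{class}, this gives
\begin{align}\label{degree}
\left|\int_N\Theta\right|=2^{-k}|\deg f|\,\vol(M,g_1).
\end{align}

By Section \ref{s3}, the first $k$ factors of $\Theta$ are admissible for $G$. The product of the remaining factors is decomposable, and by Hadamard's inequality its norm is at most $\prod_{j>k}c_j$. Lemma \ref{linalg}(3) and \eqref{G} give
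\begin{align}\label{upper}
\left|\int_N\Theta\right|\leq\kappa_k\prod_{j>k}c_j\cdot\vol(N,G)\leq\kappa_k\prod_{j>k}c_j\cdot\left(\frac{s^2}n\right)^{n/2}\vol(N,g).
\end{align}
For a plane we have $(\sqrt{n_i}/h_i)^{n_i}=2$. So \eqref{degree}, \eqref{upper} and \eqref{best} combine to
$$|\deg f|\,\ent(g_0)\leq\kappa_k\,s^n\vol(N,g).$$
Let $s$ decrease to $h(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bundle}]
Let $S$ be the fibre and $p:E\to\Sigma$ the projection, and choose hyperbolic metrics on $S$ and $\Sigma$. The group $\pi_1E$ acts on its normal subgroup $\pi_1S$ by conjugation. Hence it acts on the circle $\partial\pi_1S$ by homeomorphisms. This action $\rho_1$ preserves the orientation and extends the Fuchsian action of $\pi_1S$. Let $\rho_2$ be the Fuchsian action of $\pi_1\Sigma$ composed with $p_*$.

Fix $s>h(g)$ and apply Lemma \ref{partition} to the universal cover of $E$. Let $\mu^1,\mu^2$ be the families \eqref{family} for $\rho_1,\rho_2$. By Lemma \ref{class}, $(\mu^2)^*\omega$ is cohomologous to $\frac12p^*d\mathrm{vol}_\Sigma$. The same lemma, applied to the restriction of $\mu^1$ to $\widetilde S$, shows that $(\mu^1)^*\omega$ has integral $\frac12\area(S)=\pi|\chi(S)|$ over a fibre. Integrating along the fibres and using Lemma \ref{linalg}(2) and \eqref{G}, we obtain
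$$\pi^2\chi(E)=\left|\int_E(\mu^1)^*\omega\wedge(\mu^2)^*\omega\right|\leq\frac54\vol(E,G)\leq\frac54\cdot\frac{s^4}{16}\vol(E,g).$$
Let $s$ decrease to $h(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factors}]
The case $k=1$ is included below, since Lemma \ref{linalg}(1) is trivial for one form. Fix $s_i>h_i(g)$. Apply Lemma \ref{partition} separately to each of the covers corresponding to $\ker(f_i)_*$. The $i$-th deck group is a subgroup of $\pi_1\Sigma_i$, so it acts on the circle. We obtain families $\mu^i$ and metrics $G_i$ with $\tr_gG_i\leq s_i^2$.

Put $A_i=(\mu^i)^*\omega$. At a given point of $N$, choose a $g$-orthonormal basis in which $A_i$ has normal form. By Lemma \ref{spectrum} and \eqref{score},
$$A_i(e_{2j-1},e_{2j})\leq\|\sigma(e_{2j-1})\|\,\|\sigma(e_{2j})\|\leq\frac12\bigl(G_i(e_{2j-1},e_{2j-1})+G_i(e_{2j},e_{2j})\bigr).$$
Summing over $j$ gives $\|A_i\|_1\leq s_i^2/2$ with respect to $g$. By Lemma \ref{class} and Lemma \ref{linalg}(1),
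$$2^{-k}|\deg f|\prod_i\area(\Sigma_i)=\left|\int_NA_1\wedge\dots\wedge A_k\right|\leq2^{-k}\prod_is_i^2\cdot\vol(N,g).$$
Let each $s_i$ decrease to $h_i(g)$.

Finally, suppose that $g$ is a product whose $i$-th factor has constant curvature $-\lambda_i^2$. Then $h_i(g)=\lambda_i$ and that factor has area $\lambda_i^{-2}\area(\Sigma_i)$, so equality holds.
\end{proof}

\end{document}
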